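\documentclass[twocolumn,aps,prb]{revtex4}

\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf The supercooled Brazovskii liquid remains ergodic far below the lamellar
transition:} Whether uniform frustration alone can produce a glass has long
been disputed for the three-dimensional scalar field theory
\begin{equation}
H=\int d{\bf x}\left[ \frac{1}{2}\phi \left( \tau +\frac{(\nabla
^{2}+k_{0}^{2})^{2}}{k_{0}^{2}}\right) \phi +\frac{\lambda }{4!}\phi ^{4}
\right]  \label{H}
\end{equation}
with Langevin dynamics driven by unit white noise $\zeta$,
\begin{equation}
\partial _{t}\phi =-\delta H/\delta \phi +\sqrt{2}\,\zeta .  \label{lang}
\end{equation}
We set $k_{0}=1$, so that $\lambda$ and $\tau$ stand for $\lambda /k_{0}$ and
$\tau /k_{0}^{2}$. Brazovskii\cite{Braz} predicted from Hartree theory that
lamellae appear discontinuously at $-\tau \sim \lambda ^{2/3}$. The first
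neglected diagram suggests that Hartree theory describes the supercooled
disordered state as long as $|\tau |\ll \lambda ^{3/5}$.\cite{Braz,HS}

According to replica mean field theory, this supercooled liquid freezes into a
glass.\cite{SW,Wu02} The simulations of Geissler and Reichman\cite{GR} showed
instead exponential relaxation at nearly the Hartree rate. Schmalian, Wolynes
and Wu\cite{Comment} answered that the simulated points lie on the liquid side
of the line obtained from the self-consistent screening approximation (SCSA)
or from dynamical mean field theory (DMFT). They expected glassiness at
parameters similar to those of the lamellar transition, and proposed the
competition between cooling and nucleation as the decisive test. At weak
coupling the SCSA line is $|\tau |\propto \lambda ^{3/5}$, while the numerical
DMFT line was reported to come very close to Brazovskii's.\cite{DMFT} The
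debate and the replica theory were carried further in
Refs.~\onlinecite{Reply,ZW,DSW}, and nucleation barriers were estimated in
Refs.~\onlinecite{FB,HS}. These treatments all rest on closure approximations
or on simulations. The standard rigorous criterion for fast
relaxation\cite{BE} requires a convex $H$ and does not reach the supercooled
regime.

Here we prove, without replicas or a closure approximation, that at weak
coupling slow cooling produces a long-lived ergodic liquid throughout the
range
\begin{equation}
0\leq -\tau \leq c\,\lambda ^{3/5}\left[ \ln (1/\lambda )\right] ^{-2/5},
\label{range}
\end{equation}
where $c>0$ is a constant. Up to the logarithm, this range extends to the
scale of the SCSA glass line.

We use a periodic box of volume $V=L^{3}$ and keep the $n$ real Fourier modes
with $|k|\leq \Lambda$. For an arbitrary fixed $\kappa \geq 1$ we allow
$\lambda ^{-1/2}\leq L\leq \lambda ^{-\kappa }$ and
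$2\leq \Lambda \leq \lambda ^{-\kappa }$. With $\int_{k}=V^{-1}\sum_{k}$, the
Hartree propagator and mass $r>0$ are defined by
\begin{equation}
G_{k}=\frac{1}{(k^{2}-1)^{2}+r},\quad r=\tau +\frac{\lambda g}{2},\quad
g=\int_{k}G_{k}.  \label{hartree}
\end{equation}
Note that $d\tau /dr\geq 1$. We write $\delta =\sqrt{r}$ and take as small
parameter
\begin{equation}
y=\lambda ^{2}r^{-5/2}.
\end{equation}
For small $\lambda$, $\tau \leq 0$ and $y\leq 1$, one has
$\lambda ^{2/5}\leq \delta \lesssim \lambda ^{1/3}$. The box is then much
larger than the correlation length $2/\delta$, and $g\simeq 1/(4\pi \delta )$.
It follows that $y$ is of order $\lambda ^{1/3}+|\tau |^{5}/\lambda ^{3}$.
Distances between probability distributions will be total variation distances.

{\em Theorem.} There are constants $c_{0},C_{0},C_{1}>0$, depending only on
$\kappa$, with the following property. Let $\lambda$ be small enough, let
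$\tau \leq 0$, and let $p$ satisfy
\begin{equation}
\ln (1/\lambda )\leq p\leq c_{0}\,y^{-1/2}.  \label{p}
\end{equation}
Then there is a distribution $\nu$, invariant under translations and under
$\phi \rightarrow -\phi$, for which the four statements below hold. In
i)--iii), Eq.~\ref{lang} is started from $\nu$ and $0\leq t\leq e^{p}$.

i) The liquid survives. The distribution of $\phi (t)$ is within $e^{-p}$ of
$\nu$.

ii) It is ergodic. Any two observables with $|f|,|f^{\prime }|\leq 1$ obey
\begin{equation}
\left| \langle f(t)f^{\prime }(0)\rangle -\nu (f)\nu (f^{\prime })\right|
\leq e^{-\gamma t}+e^{-p},
\end{equation}
where $\gamma =(1-C_{0}p\sqrt{y})\,r\geq r/2$.

iii) Dynamical Hartree theory is asymptotically exact. The autocorrelation
function $C_{k}(t)$ of each real Fourier amplitude obeys
\begin{align}
\left| C_{k}(t)/G_{k}-e^{-t/G_{k}}\right| &\leq C_{0}\,y,  \label{dynH} \\
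|C_{k}(t)|/G_{k} &\leq 2e^{-\gamma t}+e^{-p}.  \label{noplateau}
\end{align}

iv) It is reached by slow cooling. Start from equilibrium at $\tau =0$ and go
to the final $\tau$ in $\lceil \lambda ^{-C_{1}}\rceil$ equal steps, waiting
after each step for a time between $1/\lambda$ and $e^{p}$. The resulting
distribution is within $e^{-p}$ of $\nu$.

\begin{table}[tbp]
\caption{Orders of magnitude of the relaxation rate $r$, the bound $y$ on the
error of Hartree theory, and the largest allowed $p$. The liquid lives at
least for a time $e^{p}$. The first row is the scale of the lamellar
transition, and the last is the edge of Eq.~\ref{range}. Here
$3/5<\alpha <2/3$ and $l=\ln (1/\lambda )$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$-\tau$ & $r$ & $y$ & $p$ \\ \hline
$\lambda^{2/3}$ & $\lambda^{2/3}$ & $\lambda^{1/3}$ & $\lambda^{-1/6}$ \\
$\lambda^{\alpha}$ & $\lambda^{2-2\alpha}$ & $\lambda^{5\alpha-3}$ &
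$\lambda^{-(5\alpha-3)/2}$ \\
$\lambda^{3/5}l^{-2/5}$ & $\lambda^{4/5}l^{4/5}$ & $l^{-2}$ & $l$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} displays the resulting scales. Eq.~\ref{p} can be met in the
whole range of Eq.~\ref{range}, and there Eq.~\ref{noplateau} excludes the
plateau that defines the glass. A glass transition of this liquid therefore
requires a value of $|\tau |$ that exceeds Brazovskii's by a diverging factor,
at least $\lambda ^{-1/15}$ up to the logarithm. In the first two rows the
cooling time is a power of $1/\lambda$ and the lifetime is at least a
stretched exponential. Cooling thus outruns nucleation, but it does not
produce a glass.

The difficulty in the proof is that the Hartree shift $\lambda g/2$ can be far
larger than $r$, so the quartic term is not a small perturbation. We show that
the large fluctuations of the Hessian of $H$ are positive, while the remainder
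is a small random matrix. This matrix is small if the field is a Lipschitz
function of the Gaussian noise. The field, in turn, is Lipschitz as long as
the matrix is small. We close this circle for an auxiliary dynamics, use that
dynamics to construct $\nu$, and then return to Eq.~\ref{lang}.

Several ideas are borrowed. Bounds on polynomial random matrices by iterating
the Khintchine inequality are developed in Ref.~\onlinecite{chaos}, and bounds
from Poincar\'{e} inequalities in Ref.~\onlinecite{HT}. Small Fisher
information serves as a criterion of local stationarity in
Refs.~\onlinecite{Bala,Liu}. Weak Poincar\'{e} inequalities and their use for
annealing are treated in Refs.~\onlinecite{RW,HMRW}.

We use three standard facts about a function $\Phi$ of a Gaussian input
$\omega$, with derivatives and Lipschitz constants taken in the
Cameron--Martin norm. First, a real $\ell$-Lipschitz function exceeds its
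mean, or its median, by more than $x$ with probability at most
$e^{-x^{2}/2\ell ^{2}}$.\cite{Bog} Second,
${\rm Var}\,\Phi \leq \langle |D\Phi |^{2}\rangle$, and for vector-valued
$\Phi$ and any norm\cite{Bog,Pisier}
\begin{equation}
\langle \Vert \Phi -\langle \Phi \rangle \Vert \rangle \leq \frac{\pi }{2}
\langle \Vert D\Phi (\omega )\,\omega ^{\prime }\Vert \rangle ,
\label{pisier}
\end{equation}
where $\omega ^{\prime }$ is an independent copy of $\omega$. Third, for
$d_{1}\times d_{2}$ matrices $Y_{j}$ and a standard Gaussian vector $z$, the
noncommutative Khintchine inequality\cite{Tropp} states that
\begin{equation}
\Big\langle \Big\Vert \sum_{j}z_{j}Y_{j}\Big\Vert \Big\rangle \leq
\sqrt{2v\ln (d_{1}+d_{2})},  \label{nck}
\end{equation}
where $v$ is the larger of $\Vert \sum Y_{j}^{\top }Y_{j}\Vert$ and
$\Vert \sum Y_{j}Y_{j}^{\top }\Vert$.

Below, $C$ and $c$ are positive constants that depend only on $\kappa$ and may
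change from line to line. They do not depend on a large constant $A$, which is
fixed after them. The constants $C_{0}$ and $c_{0}$ are chosen last. We call a
quantity {\em negligible} if it is bounded by $\lambda ^{-C}e^{-cA^{2}p}$.
Negligible quantities remain so when we take roots or multiply by $e^{p}$.
Because $p\geq \ln (1/\lambda )$, a large $A$ makes each of them smaller than
$e^{-p}$ times any required power of $\lambda$.

We begin with three momentum sums. Let $\theta _{q}=1$ for
$|q|\leq \sqrt{\delta }$ and $\theta _{q}=0$ otherwise. Let $\ast$ be
convolution with respect to $\int_{k}$, and put $\Pi =G\ast G$. Then
\begin{equation}
\Pi _{q}\leq \frac{C}{\delta ^{2}(|q|+\delta )},\quad
G\ast \Pi \leq \frac{C}{\delta ^{3}},\quad \theta \ast G\leq C.  \label{sums}
\end{equation}
Since $|\nabla \ln G|\leq C/\delta$ and $L\delta \gg 1$, it suffices to check
these bounds for integrals. Bipolar coordinates give
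\[
\Pi _{q}\leq \frac{1}{4\pi ^{2}|q|}\left( \int_{0}^{\infty }kG_{k}\,dk\right)
^{2}\leq \frac{1}{16\delta ^{2}|q|},
\]
and also $\Pi _{q}\leq g/r$. The second bound follows from the first, because
the average of $1/|k-k^{\prime }|$ over the directions of $k^{\prime }$ is at
most $1/|k^{\prime }|$. For the third, a sphere meets a ball of radius
$\sqrt{\delta }$ in an area of at most $4\pi \delta$, while
$\int_{0}^{\infty }G_{k}\,dk\leq C/\delta$.

Next we split the Hessian. In the variables $u=G^{-1/2}\phi \in
\mathbb{R}^{n}$ we have $H=|u|^{2}/2+U$, with
\[
U=\frac{\lambda }{24}\int d{\bf x}\,(\phi ^{4}-6g\phi ^{2}).
\]
Gradients refer to $u$ unless marked otherwise. Let $P$ be the projector with
Fourier multiplier $\theta$. For $\phi _{i}=G^{1/2}u_{i}$ define
\begin{align}
\Gamma (u_{1},u_{2},u_{3},u_{4})=\frac{\lambda }{2}\int d{\bf x}\,\big[
&\phi _{1}\phi _{2}\phi _{3}\phi _{4}  \notag \\
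&-\phi _{1}\phi _{3}P(\phi _{2}\phi _{4})  \notag \\
&-\phi _{1}\phi _{4}P(\phi _{2}\phi _{3})\big] .
\end{align}
This form is symmetric under $1\leftrightarrow 2$ and under
$3\leftrightarrow 4$. Write $\Gamma (u,w)$ for the matrix obtained by filling
the first two slots, and put $X(u)=\Gamma (u,u)-\lambda gG/2$. With
$\psi =G^{1/2}w$,
\begin{equation}
w\cdot \nabla ^{2}U\,w=w\cdot X(u)w+\lambda \int d{\bf x}\,[P(\phi \psi
)]^{2}.  \label{split}
\end{equation}
The last term is nonnegative, so $\nabla ^{2}H\geq 1-\Vert X(u)\Vert$.

Let $\Vert \Gamma \Vert _{I|J}$ be the operator norm of $\Gamma$ when the
slots $I$ label rows and the slots $J$ label columns. We claim that
\begin{equation}
\Vert \Gamma \Vert _{123|4},\ \Vert \Gamma \Vert _{13|24}\ \leq \ b\equiv
C\sqrt{y}.  \label{flat}
\end{equation}
These norms can be computed with plane waves. The components of $\Gamma$ then
vanish unless the four momenta add up to zero, in which case they equal
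\[
\frac{\lambda }{2V}\sqrt{G_{k_{1}}G_{k_{2}}G_{k_{3}}G_{k_{4}}}\,
\left[ 1-\theta _{k_{1}+k_{3}}-\theta _{k_{1}+k_{4}}\right] .
\]
For $123|4$ the columns are orthogonal. Their squared lengths are at most
$\lambda ^{2}G_{k}(G\ast \Pi )_{k}\leq Cy$.

For $13|24$ the matrix splits into blocks of fixed $q=k_{1}+k_{3}$, with
entries
\[
\frac{\lambda }{2V}\,\beta _{k_{1}}\beta _{k_{4}}^{\prime }\left[ (1-\theta
_{q})-\theta _{k_{1}+k_{4}}\right] ,
\]
where $\beta _{k}^{2}=G_{k}G_{q-k}$ and
$\beta _{k}^{\prime 2}=G_{k}G_{q+k}$. The first term has rank one and norm
$\lambda (1-\theta _{q})\Pi _{q}/2\leq C\lambda \delta ^{-5/2}$. The second
is, up to sign, a matrix with nonnegative entries. Since
$\beta ^{2},\beta ^{\prime 2}\leq G/r$ and $\theta \ast G\leq C$, it maps
$\beta ^{\prime }$ to at most $C\lambda \beta /r$, and its transpose maps
$\beta$ to at most $C\lambda \beta ^{\prime }/r$. By Schur's test its norm is
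at most $C\lambda /r=C\sqrt{y\delta }$. This proves Eq.~\ref{flat}.

We can now say which configurations count as liquid. Let
$M(u)=\Vert \Gamma (u,\cdot ,\cdot ,\cdot )\Vert _{23|4}$. This is a seminorm,
and the Cauchy--Schwarz inequality gives
\[
M(u)\leq b|u|,\qquad \Vert \Gamma (u,w)\Vert \leq M(u)|w|.
\]
Put $\eta =A^{2}pb$, choose $c_{0}$ so that $\eta \leq 1/4$, and define
\begin{equation}
N(u)=\max \left\{ \frac{\Vert X(u)\Vert }{\eta },\frac{M(u)}{A\sqrt{p}\,b},
\frac{|u|}{A\sqrt{n+p}}\right\} .
\end{equation}
The derivative of $X$ along $w$ is $2\Gamma (u,w)$. Hence, wherever $N<1$,
\begin{equation}
\nabla ^{2}H\geq 1-\eta ,\qquad |\nabla N|\leq \frac{2}{A\sqrt{p}}.
\label{good}
\end{equation}

The auxiliary dynamics, with time variable $s$, is
\begin{equation}
du_{s}=-\nabla H(u_{s})\,ds+\sqrt{2}\,dW_{s}.  \label{aux}
\end{equation}
It starts from a standard Gaussian $u_{0}$ and runs up to the time $T=A^{2}p$.
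Note that $T\leq 1/b\leq C\lambda ^{-1/6}$. Like Eq.~\ref{lang}, it is
reversible for the Gibbs distribution $\mu \propto e^{-H}$. The distribution
of $u_{s}$ is even and translation invariant. Since
$u\cdot \nabla H\geq |u|^{2}-3\lambda g^{2}V/8$, It\^{o}'s formula bounds each
fixed moment of $u_{s}$ by $\lambda ^{-C}$, uniformly in $s$. Such bounds are
also preserved by Eq.~\ref{lang}, because
$\phi \cdot \nabla _{\phi }H\geq |\phi |^{2}-\lambda ^{-C}$.

Fix $s_{0}\leq T$ and let $N^{\ast }=\max_{s\leq s_{0}}N(u_{s})$. Under a
shift $(m_{0},m)$ of the input $\omega =(u_{0},W)$, the first variation $w$ of
$u$ solves $\dot{w}=-\nabla ^{2}H\,w+\sqrt{2}\dot{m}$ with $w_{0}=m_{0}$. If
$N^{\ast }<1$, then $d|w|^{2}/ds\leq |\dot{m}|^{2}/(1-\eta )$, and so
\begin{equation}
\Vert Du_{s}\Vert ^{2}\leq (1-\eta )^{-1},\qquad s\leq s_{0}.  \label{lip}
\end{equation}
Along any line of shifts, $\min (N^{\ast },1)$ is continuous. By
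Eqs.~\ref{good} and \ref{lip}, its slope is at most $\ell =3/(A\sqrt{p})$
where $N^{\ast }<1$, and it is constant elsewhere. It is therefore
$\ell$-Lipschitz on the {\em entire} Gaussian space, although the set $N<1$
need not be convex.

The central step is to show that, up to $s_{0}=T$,
\begin{equation}
{\rm Prob}(N^{\ast }\leq 1/2)\geq 1/2.  \label{hyp}
\end{equation}
Suppose this holds for some $s_{0}$. By Gaussian concentration, the event
$B=\{N^{\ast }>3/4\}$ then has negligible probability. Let $\chi$ be the
function of $N^{\ast }$ that equals one below $3/4$, vanishes above $1$ and is
linear in between. For large $A$ we have $|D\chi |\leq 1_{B}$.

Apply the variance bound and Eq.~\ref{pisier} to $\Phi =\chi f(u_{s})$ with
$s\leq s_{0}$. Writing $\sigma$ for the standard deviation, we obtain
\begin{align}
\sigma (f) &\leq \frac{\langle \chi ^{2}|\nabla f|^{2}\rangle ^{1/2}}
{\sqrt{1-\eta }}+2\langle |f|^{2}1_{B}\rangle ^{1/2},  \label{P1} \\
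\langle \Vert f-\langle f\rangle \Vert \rangle &\leq 2\langle \Vert z\cdot
\nabla f\Vert \rangle +4\langle \Vert f\Vert 1_{B}\rangle .  \label{P2}
\end{align}
Eq.~\ref{P1} also holds for tensors, with the Euclidean norm. In Eq.~\ref{P2},
$z$ is an independent standard Gaussian vector. It appears because, for fixed
$\omega$ with $\chi >0$, the Gaussian vector $Du_{s}\,\omega ^{\prime }$ has
covariance at most $(1-\eta )^{-1}$. By Jensen's inequality it may be replaced
by $z/\sqrt{1-\eta }$. For all polynomials used below, the moment bounds make
the terms containing $1_{B}$ negligible. In particular
$\langle u_{j}^{2}\rangle \leq 2$ for each real Fourier mode $j$.

We first use these inequalities to control the mass. At time $s$ let
\[
a=\frac{\lambda }{2}\left( \langle \phi ({\bf x})^{2}\rangle -g\right) ,
\qquad F_{j}=\partial _{j}U-aG_{j}u_{j}.
\]
Translation invariance gives $\langle \nabla ^{2}U\rangle =aG$, so
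$\nabla F_{j}$ has zero mean. So do $F_{j}$ and $\nabla ^{2}F_{j}$, which are
odd. The third derivative is constant, with
$|\nabla ^{3}F_{j}|^{2}=\lambda ^{2}G_{j}(G\ast \Pi )_{j}$. Three applications
of Eq.~\ref{P1} therefore yield
\begin{equation}
\langle F_{j}^{2}\rangle \leq C\,y\,r\,G_{j}.  \label{F}
\end{equation}

With $Q=V^{-1}\sum_{j}G_{j}^{2}\langle u_{j}^{2}\rangle$, It\^{o}'s formula
gives
\begin{equation}
\frac{da}{ds}=-(2+\lambda Q)\,a-\frac{\lambda }{V}\sum_{j}G_{j}\langle
u_{j}F_{j}\rangle .
\end{equation}
By Eq.~\ref{F}, the last term is at most $C\lambda \sqrt{Qy\delta }$ in
modulus. As long as $|a|\leq r/2$ we have
$\langle \phi ^{2}\rangle \geq g/2$, because $\tau \leq 0$ implies
$r\leq \lambda g/2$. H\"{o}lder's inequality then gives
\[
\frac{g}{2}\leq Q^{1/7}\left( 2\int_{k}G_{k}^{5/6}\right) ^{6/7}\leq
C\,Q^{1/7}\delta ^{-4/7},
\]
that is, $Q\geq c\delta ^{-3}$. Thus $|a|$ decreases whenever
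$C\sqrt{y}\,r<|a|\leq r/2$. Since $a=0$ initially,
\begin{equation}
|a|\leq C\sqrt{y}\,r,\qquad s\leq s_{0}.  \label{a}
\end{equation}

Now we can bound $\langle N\rangle$. The matrix $\langle X\rangle$ is diagonal
in momentum, with entries
\[
G_{k}\Big[ a-\lambda \int_{k^{\prime }}\theta _{k+k^{\prime }}\langle |\phi
_{k^{\prime }}|^{2}\rangle \Big] .
\]
Eqs.~\ref{sums} and \ref{a} give $\Vert \langle X\rangle \Vert \leq Cb$. Next,
$M(u)$ is the norm of a matrix that is linear in $u$ and has zero mean. The
two norms entering $v$ in Eq.~\ref{nck} are, for this matrix, the squares of
those in Eq.~\ref{flat}. Eq.~\ref{P2} therefore gives
$\langle M\rangle \leq Cb\sqrt{\ln n}$. Finally, at fixed $u$ the Gaussian
matrix $z\cdot \nabla X=2\Gamma (u,z)$ has $v=4M(u)^{2}$. A second use of
Eq.~\ref{P2} gives
$\langle \Vert X-\langle X\rangle \Vert \rangle \leq Cb\ln n$. Since
$\ln n\leq Cp$ and $\langle |u|^{2}\rangle \leq 2n$, we conclude that
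\begin{equation}
\langle N(u_{s})\rangle \leq C/A\leq 1/8,\qquad s\leq s_{0}.  \label{meanN}
\end{equation}
The function $\chi N(u_{s})$ is $5\ell$-Lipschitz. By concentration, the event
$N(u_{s})>1/4$ thus has negligible probability for each $s\leq s_{0}$.

This improves on Eq.~\ref{hyp} and permits an induction. Divide $[0,T]$ into
intervals of length $\epsilon$. By the moment bounds, the largest change of
$N(u_{s})$ within one interval has fourth moment at most
$\lambda ^{-C}\epsilon ^{2}$. Take $\epsilon$ of the order of a high enough
power of $\lambda$. Then, with probability at least $3/4$, $N$ changes by less
than $1/4$ in every interval. If Eq.~\ref{hyp} holds at a grid point $s_{0}$,
then $N\leq 1/4$ at all grid points up to $s_{0}$, except with negligible
probability. Hence Eq.~\ref{hyp} holds at $s_{0}+\epsilon$.

At $s_{0}=0$ the field is Gaussian, so Eqs.~\ref{P1} and \ref{P2} hold with
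$\chi =1$ and $B$ empty. Eq.~\ref{meanN} and Markov's inequality then start
the induction. This proves Eq.~\ref{hyp}, and from now on $s_{0}=T$.

We define $\nu$ as the distribution of $u_{T}$ weighted by
$\chi ^{2}/\langle \chi ^{2}\rangle$. It has the stated symmetries and is
supported where $N\leq 1$. It differs negligibly from the unweighted
distribution. Since $|\nabla f|^{2}\leq |\nabla _{\phi }f|^{2}/r$,
Eq.~\ref{P1} implies, for $|f|\leq 1$,
\begin{equation}
\nu (|\nabla _{\phi }f|^{2})\geq (1-\eta )\,r\,\sigma _{\nu }^{2}(f)
-\text{negligible}.  \label{gap}
\end{equation}

We also need to know that $\nu$ is locally almost proportional to $\mu$. Let
$h_{0}\propto e^{U}$ be the density of $u_{0}$ relative to $\mu$. The weight
$\chi$ is unchanged when a path is reversed. Reversibility therefore gives
$\nu =h\mu$, with
\[
h(u)=\langle h_{0}(u_{T})\chi ^{2}\rangle _{u}/\langle \chi ^{2}\rangle ,
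\]
where $\langle \cdots \rangle _{u}$ refers to Eq.~\ref{aux} started at $u$.

Differentiate this formula in $u$ at fixed noise. Where $\chi >0$,
Eq.~\ref{good} gives $\Vert \partial u_{T}/\partial u\Vert \leq e^{-T/2}$. The
gradient of $\chi$ is again at most $1_{B}$. By Cauchy--Schwarz,
\[
\frac{|\nabla h|^{2}}{h}\leq \frac{\big\langle h_{0}(u_{T})\big[
e^{-T/2}|\nabla U(u_{T})|+2\cdot 1_{B}\big] ^{2}\big\rangle _{u}}{\langle
\chi ^{2}\rangle }.
\]
We integrate over $\mu$ and reverse the paths once more. The right side is
then bounded by
$Ce^{-T}\langle |\nabla U(u_{0})|^{2}\rangle +C\,{\rm Prob}(B)$. Passing to
$\nabla _{\phi }$ costs a factor $\max G_{k}^{-1}\leq \lambda ^{-C}$. Hence the
Fisher information
\begin{equation}
I=\int \frac{|\nabla _{\phi }h|^{2}}{h}\,d\mu \quad \text{is negligible.}
\label{fisher}
\end{equation}

We now return to the physical dynamics, Eq.~\ref{lang}, and denote its
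semigroup by $S_{t}$. Relative to the equilibrium process, a path started from
$\nu$ has weight $h(\phi (0))$, and its time reverse has weight $h(\phi (t))$.
The distance between these two distributions of paths is at most
\begin{equation}
\left[ 2\int \sqrt{h}\,(1-S_{t})\sqrt{h}\,d\mu \right] ^{1/2}\leq
\sqrt{tI/2}.  \label{rev}
\end{equation}
The left side is their Hellinger distance, and the inequality follows from the
spectral theorem and $1-e^{-x}\leq x$. Eq.~\ref{rev} is negligible for
$t\leq e^{p}$. Comparing the end points of the paths proves i).

For ii), let $f_{t}=S_{t}f$ with $|f|\leq 1$, and put
${\cal E}=\nu (|\nabla _{\phi }f_{t}|^{2})$. Integration by parts gives
\begin{align*}
\frac{d}{dt}\sigma _{\nu }^{2}(f_{t}) &=-2{\cal E}-2\int [f_{t}-\nu
(f_{t})]\,\nabla _{\phi }f_{t}\cdot \nabla _{\phi }h\,d\mu \\
&\leq -2{\cal E}+4\sqrt{{\cal E}I}\leq -(2-\eta ){\cal E}+4I/\eta .
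\end{align*}
Inserting Eq.~\ref{gap} and integrating, we find
\begin{equation}
\sigma _{\nu }(S_{t}f)\leq e^{-(1-2\eta )rt}\sigma _{\nu }(f)
+\text{negligible}.  \label{decay}
\end{equation}
By Eq.~\ref{rev}, $\nu (S_{t}f)-\nu (f)$ is negligible as well. This proves
ii).

For iii), take $a$ and $F_{j}$ at $s=T$ and write the force as
\[
\partial H/\partial \phi _{j}=\Omega _{j}\phi _{j}+R_{j},
\]
with $\Omega _{j}=G_{j}^{-1}+a$ and $R_{j}=G_{j}^{-1/2}F_{j}$. By
Eqs.~\ref{F} and \ref{a}, $\nu (R_{j}^{2})\leq Cyr$ and
$1/2\leq \Omega _{j}G_{j}\leq 3/2$. In the rest of the proof of iii) we omit
negligible terms.

Eq.~\ref{fisher} allows us to integrate by parts under $\nu$ as under $\mu$.
Indeed $\nu (\partial f/\partial \phi _{j})$ and
$\nu (f\,\partial H/\partial \phi _{j})$ differ by at most
$[\nu (f^{2})I]^{1/2}$. Taking $f=R_{j}$, whose derivative has zero mean, and
then $f=\phi _{j}$, we get
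\begin{equation}
\nu (\phi _{j}R_{j})=-\frac{\nu (R_{j}^{2})}{\Omega _{j}},\quad
\nu (\phi _{j}^{2})=\frac{1}{\Omega _{j}}+\frac{\nu (R_{j}^{2})}{\Omega
_{j}^{2}}.  \label{static}
\end{equation}
Summing the second identity and using the definition of $a$ gives
\[
a\Big[ \frac{2V}{\lambda }+\sum_{j}\frac{G_{j}}{\Omega _{j}}\Big]
=\sum_{j}\frac{\nu (R_{j}^{2})}{\Omega _{j}^{2}}.
\]
This sharpens Eq.~\ref{a} to $|a|\leq Cyr$, and it proves Eq.~\ref{dynH} at
$t=0$.

For $t>0$ let $E(t)=\langle \phi _{j}(t)R_{j}(0)\rangle$. By Eq.~\ref{rev} and
the moment bounds, $E(t)=\langle R_{j}(t)\phi _{j}(0)\rangle$ and
$\langle R_{j}(t)^{2}\rangle \leq Cyr$. The equation of motion then gives
\[
\dot{C}_{j}=-\Omega _{j}C_{j}-E,\qquad \dot{E}=-\Omega _{j}E-\langle
R_{j}(t)R_{j}(0)\rangle .
\]
The second equation and Eq.~\ref{static} imply $|E|\leq Cyr/\Omega _{j}$ at
all times considered. The first then implies
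\[
|C_{j}(t)-C_{j}(0)e^{-\Omega _{j}t}|\leq Cyr/\Omega _{j}^{2}\leq CyG_{j}.
\]
Since $|e^{-\Omega _{j}t}-e^{-t/G_{j}}|\leq C|a|G_{j}\leq Cy$, Eq.~\ref{dynH}
follows. Clipping $\phi _{j}$ at its largest modulus on the support of $\nu$,
which is at most $\lambda ^{-C}$, changes $C_{j}(t)$ negligibly.
Eq.~\ref{decay} then gives Eq.~\ref{noplateau}.

It remains to prove iv). Eq.~\ref{p} holds with the same $p$ at all
intermediate $\tau$, since $y$ is smaller there. Let $\nu$ and
$\nu ^{\prime }$ be the states constructed at consecutive values $\tau$ and
$\tau -\Delta$, where $\Delta \leq \lambda ^{C_{1}}$. We first show that their
distance is at most $1/2$ if $C_{1}$ is large.

Because $|r-r^{\prime }|\leq \Delta$, Girsanov's formula bounds the relative
entropy of the two auxiliary processes by
\[
\frac{1}{4}\int_{0}^{T}\langle |\nabla U-\nabla U^{\prime }|^{2}\rangle
\,ds\leq \lambda ^{-C}\Delta ^{2}.
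\]
By Pinsker's inequality, the two states are thus close when each is expressed
in its own variable $u$. The two variables differ by a linear map $e^{Z}$ with
$\Vert Z\Vert \leq \Delta /r^{\prime }$. This map moves the Lebesgue density
$\rho$ of $\nu$ by at most
\[
\int |\nabla \cdot (\rho Zu)|\,du\leq \Vert Z\Vert \Big( n+\int |u||\nabla
\rho |\,du\Big) \leq \lambda ^{-C}\Delta .
\]
In the last step we used $\rho \propto he^{-H}$, the bounded support of $\nu$
and Eq.~\ref{fisher}. The distance is therefore at most $1/2$.

Now let $\tilde{\nu}\propto \exp (\Delta \int \phi ^{2}/2)\,\nu$. For large
$C_{1}$ it lies between $\nu /2$ and $2\nu$. Its density relative to the new
Gibbs distribution is proportional to $h$. It thus satisfies Eq.~\ref{fisher}
for the new Hamiltonian, and Eq.~\ref{gap} with $r$ replaced by $r/4$. The
derivations of Eqs.~\ref{rev} and \ref{decay} apply to it with this change.

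The waiting time obeys $rt\geq \lambda ^{-1/5}\geq T$. Consequently the new
dynamics carries every distribution bounded by $4\tilde{\nu}$ to
$\tilde{\nu}$, up to a negligible error. In the same way it carries every
distribution bounded by $2\nu ^{\prime }$ to $\nu ^{\prime }$. The common part
$\min (\nu ,\nu ^{\prime })$, once normalized, obeys both bounds. Hence
$\tilde{\nu}$ and $\nu ^{\prime }$ differ negligibly, and one cooling step
carries $\nu$ to $\nu ^{\prime }$ with a negligible error. The errors of all
steps add up to a negligible amount.

Finally, at $\tau =0$ the Hamiltonian is convex. A log-concave distribution
obeys a Poincar\'{e} inequality with constant at most
$C\mu (|\phi |^{2})$,\cite{Bobkov} which here is at most $\lambda ^{-C}$.
Applied to $\sqrt{h}$, it shows that $1-\mu (\sqrt{h})^{2}\leq \lambda ^{-C}I$.
Thus $\nu$ differs negligibly from equilibrium at the start of the cooling.
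This completes the proof.

The theorem is asymptotic, and we have not evaluated its constants. It does
not decide what happens at the simulated values $\lambda =1$, $k_{0}=0.5$. Nor
does it establish or exclude a glass beyond Eq.~\ref{range}. The logarithm in
that range comes from Eq.~\ref{nck} and from the control of rare events, and it
may be removable. The lifetime $e^{p}$ is a lower bound, which we do not claim
to be sharp.

In summary, the weakly coupled Brazovskii liquid can be supercooled far past
the predicted lamellar transition without ordering or vitrifying. Down to
$|\tau |\sim \lambda ^{3/5}$, up to a logarithm, all of its correlations decay
on the Hartree time scale. Each mode follows the single exponential proposed
by Geissler and Reichman, with an error of at most order
$\lambda ^{2}r^{-5/2}$. If this liquid has a self-generated glass transition
at weak coupling, it lies parametrically deeper than Brazovskii's transition.

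\end{document}
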